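# Pontryagin duality and uniqueness for the differential K-theory of compact orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke and Schick proved that the intersection pairing in differential K-theory is non-degenerate for quotients of closed spin$^c$ manifolds by finite groups. We construct the pairing on every compact spin$^c$ orbifold, possibly ineffective and possibly with boundary, and prove that it is perfect. We also identify the flat theory of every compact orbifold and show that differential orbifold K-theory is determined by its axioms. This settles the first two open questions of their paper.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$. Bunke and Schick [BS] construct a $\mathbb Z/2$-graded ring $\hat K_{\mathbb C}(X)$, with a real subring $\hat K(X)$, for compact orbifolds $X=[M/G]$ with $G$ a compact Lie group. They also construct a push-forward along representable proper submersions.

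### Previous results

For $X=[M/\Gamma]$, with $\Gamma$ **finite** and $M$ closed and equivariantly spin$^c$, [BS, §4] defines an integral $\hat K_{\mathbb C}(X)\to\mathbb C/\mathbb Z$, identifies the flat classes, and proves that the intersection pairing is non-degenerate. The pairing theorem for manifolds is due to Freed, Moore and Segal [FMS]. The first two open questions in [BS, §6] ask for the integral and the pairing on general orbifolds, and for a uniqueness theorem.

Pardon [Pa] has since proved that every compact orbifold is a quotient $[M/G]$, so the ring $\hat K(X)$ is always defined. This does not provide the pairing, because the method of [BS], pushing forward to $[*/G]$, fails when $\dim G>0$. For example, if $M=G=S^1$ then $X$ is a point, but the push-forward $K_G(M)\to K_G(*)$ is zero.

Liu [Li] supplied the analysis of the push-forward in a variant of the model, and records equivariant uniqueness as open. Uniqueness on manifolds is proved in [BS2]. Other models for finite groups are due to Ortiz [Or] and Schlarmann [Sc]. Some particular equivariant models have been compared directly, recently by Liu and Ma [LM].

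### New results

Definitions are in §2. Orbifolds need not be effective or good. For instance, all weighted projective spaces are allowed.

**Theorem A (integration).** Let $X$ be a closed spin$^c$ orbifold of dimension $n$ with a geometry. There is a canonical homomorphism $\int_X:\hat K^{n+1}(X)\to\mathbb T$ with the following properties.

1. $\int_Xa(\rho)=\int_{LX}\mathrm{Td}\wedge\rho$.
2. If $X=\partial Z$, with product geometry near the boundary, then $\int_Xy|_X=\int_{LZ}\mathrm{Td}\wedge R(y)$ for $y\in\hat K^{n+1}(Z)$.
3. If $X=[M/\Gamma]$ with $\Gamma$ finite, it is the integral of [BS].

Following Harvey, Lawson and Zweck [HLZ], call a character $\chi:\hat K^l(X)\to\mathbb T$ *smooth* if $\chi(a(\rho))=\int_{LX}\rho\wedge\mu$ for some smooth, real, orientation-twisted form $\mu$. Let $\mathrm{Hom}_\infty$ denote the group of smooth characters.

**Theorem B (duality).** Let $k+l=n+1$.

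1. For every closed spin$^c$ orbifold $X$ of dimension $n$ with a geometry, the pairing $\int_Xyx$ induces an isomorphism
$$\hat K^k(X)\xrightarrow{\ \cong\ }\mathrm{Hom}_\infty(\hat K^l(X),\mathbb T).$$
The same holds for every real differential K-orientation.
2. For every differential K-orientation of such an $X$, the pairing $\hat K_{\mathbb C}(X)\otimes\hat K_{\mathbb C}(X)\to\mathbb C/\mathbb Z$ is non-degenerate.
3. For every compact spin$^c$ orbifold $W$ of dimension $n$ with smooth boundary, each of the groups $\hat K^k(W)$ and $\hat K^l(W,\partial W)$ is the group of smooth characters of the other. The relative notions are defined in §7.

The surjectivity in (1) goes beyond the theorem of [BS] even for finite quotients.

**Theorem C (flat classes).** For all compact orbifolds, $\ker(R|\hat K^k(X))\cong K^{k-1}(X;\mathbb T)$ naturally in $X$.

**Theorem D (uniqueness).** On compact orbifolds:

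1. Any two differential extensions of $K^0$ are uniquely isomorphic.
2. Any two differential extensions of $K^*$ with circle integration are uniquely isomorphic as such.
3. Any two multiplicative differential extensions of $K^*$ are uniquely isomorphic as such.

The same holds on the category of compact $\Gamma$-manifolds, for a fixed finite group $\Gamma$.

In particular, the degree zero groups of [Or] and [BS] are canonically isomorphic. In §8 we deduce from Theorem B a push-forward along non-representable submersions of closed spin$^c$ orbifolds.

**Sources of ideas.** Defining the integral by eta invariants follows the manifold case [FL]. Moore spaces are used to study flat classes in [BS, §4.2]. The passage from flat to differential duality follows [FMS, HLZ], and the use of approximate classifying spaces follows [BS2].

There are two new ingredients. The first is that the flat pairing is perfect for *any* extension of the integral of forms, by a local argument that needs no index theorem for flat classes. The second is a construction of approximate classifying orbifolds whose odd delocalized cohomology pulls back to zero.

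## 2. Conventions and quoted results

An orbifold is a smooth stack presented by a proper étale Lie groupoid. Maps are arbitrary smooth maps of stacks, up to 2-isomorphism. Compact orbifolds may have boundary and corners; *closed* means compact without boundary. Degrees lie in $\mathbb Z/2$.

The inertia orbifold $LX$ is given in a chart $[V/\Gamma]$ by $[\bigsqcup_gV^g/\Gamma]$. In that chart $\int_{LX}$ means $|\Gamma|^{-1}\sum_g\int_{V^g}$. Let $\Omega(X)$ be the complex-valued forms on $LX$ that are *real* in the sense that $\omega_{g^{-1}}=\overline{\omega_g}$. Let $H(X)$ be the cohomology of $\Omega(X)$.

A *geometric bundle* $\mathbf E=(E,\nabla)$ is a Hermitian vector bundle with unitary connection. It has the Chern form $\mathrm{ch}(\nabla)=\mathrm{tr}(g\,e^{-\nabla^2/2\pi i})\in\Omega(X)$. The Chern–Simons class $\mathrm{cs}(\nabla_0,\nabla_1)\in\Omega^1(X)/\mathrm{im}\,d$ has differential $\mathrm{ch}(\nabla_1)-\mathrm{ch}(\nabla_0)$.

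A *geometry* on a spin$^c$ orbifold is a Riemannian metric together with a spin$^c$ connection lifting the Levi-Civita connection. It determines the local index form $\mathrm{Td}$ on $LX$, written $\hat{\mathbf A}^c_\rho$ in [BS]. In odd dimensions this is defined by restriction from $\mathbb R\times X$. It is a closed, even, real form with values in the orientation line of $LX$. Its degree zero part vanishes nowhere, so it is invertible [BGV, §6.4]. All fixed sets $V^g$ have even codimension.

We use four known results.

**(F1)** Every compact orbifold is $[M/G]$, with $G$ a compact Lie group acting with finite stabilizers on a compact manifold [Pa]. The group $K(X)=K_G(M)$ is finitely generated, and $\mathrm{ch}:K(X)\otimes\mathbb R\to H(X)$ is an isomorphism [AR].

**(F2)** A *differential extension* of $K^k$ is a contravariant functor $\hat K^k$ to abelian groups with a natural exact sequence
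$$K^{k-1}(X)\xrightarrow{\mathrm{ch}}\Omega^{k-1}(X)/\mathrm{im}\,d\xrightarrow{a}\hat K^k(X)\xrightarrow{I}K^k(X)\to0\tag{1}$$
and a natural homomorphism $R$ to closed forms in $\Omega^k(X)$, such that $Ra=d$ and $[R(x)]=\mathrm{ch}\,I(x)$. An extension of $K^*$ is *multiplicative* if it takes values in graded commutative unital rings, $R$ and $I$ are ring maps, and $a(\rho)x=a(\rho\wedge R(x))$. Isomorphisms of extensions must commute with $R$, $I$ and $a$.

The real theory $\hat K$ of [BS, §§2.5, 3.4] is a multiplicative differential extension.

**(F3)** On a closed odd-dimensional spin$^c$ orbifold with geometry, let $\xi(\mathbf E)=\frac12(\eta+\dim\ker)$ be the reduced eta invariant of the Dirac operator twisted by $\mathbf E$. If $Z$ is a compact even-dimensional spin$^c$ orbifold with product data near its boundary, then
$$\xi(\mathbf E|_{\partial Z})\equiv\int_{LZ}\mathrm{Td}\wedge\mathrm{ch}(\mathbf E)\pmod{\mathbb Z}.\tag{2}$$
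This follows from the Atiyah–Patodi–Singer theorem for Dirac bundles on orbifolds [Fa]; see also [Go]. For closed $Z$ it follows from Kawasaki's theorem [Ka].

The ineffective case reduces to the effective one. Indeed, twisted spinors are sections of the subbundle fixed by the ineffective isotropy, which is a Dirac bundle on the effective quotient. Inserting the averaging projector into its index density gives (2).

**(F4)** Let $\Gamma$ be finite, let $\Gamma\to\mathrm{Spin}^c(n)$ be a homomorphism, and let $B\subset\mathbb R^n$ be an open ball about $0$. Then $K_c^*([B/\Gamma])$ is a free module over the representation ring $\mathrm{Rep}(\Gamma)$ on a Thom class $\theta$ of degree $n$. Moreover, $\int_{B^g}\mathrm{Td}\wedge\mathrm{ch}(\theta)=1$ for all $g$. These are the equivariant Thom isomorphism and fixed point formula [At, AS].

### Formal consequences of the axioms

For $x\in\hat K([0,1]\times X)$, write $x=\mathrm{pr}^*y+a(\rho)$ using (1). This gives the homotopy formula
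$$x|_1-x|_0=a\Big(\int_0^1\iota_{\partial_t}R(x)\,dt\Big).\tag{3}$$
Hence the flat theory $U=\ker R$ is homotopy invariant. By (1) and (F1) there is a natural exact sequence
$$0\to K^{k-1}(X)\otimes\mathbb T\xrightarrow{a\circ\mathrm{ch}}U^k(X)\xrightarrow{I}\mathrm{Tors}\,K^k(X)\to0.\tag{4}$$
It makes $U^k(X)$ a compact abelian Lie group.

In a multiplicative extension, $a(\rho)u=0$ for flat $u$. So $U(X)$ is a $K(X)$-module, by $yu=\hat yu$ for any lift $\hat y$ of $y$.

Let $S^1=\mathbb R/\mathbb Z$, with the convention $\int_{S^1}\omega\wedge dt=\omega$. A *circle integration* is a natural homomorphism $\int_{S^1}:\hat K^0(X\times S^1)\to\hat K^1(X)$ that kills pull-backs from $X$ and commutes with $R$, $I$ and $a$.

A multiplicative extension has a canonical circle integration, defined in both degrees (compare [BS2]). By (1) there is a unique $e\in\hat K^1(S^1)$ with $R(e)=dt$ and $e|_0=0$. Every class on $X\times S^1$ has the form $\mathrm{pr}^*y_0+y_1\times e+a(\rho)$. Set
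$$\int_{S^1}\big(\mathrm{pr}^*y_0+y_1\times e+a(\rho)\big)=y_1+a\Big(\int_{S^1}\rho\Big).\tag{5}$$
If the argument is zero, then $y_i=a(\rho_i)$ and $\rho_0+\rho_1\wedge dt+\rho$ lies in the image of ch. Then $\rho_1+\int_{S^1}\rho$ also lies in the image of ch, so (5) is well defined. It is left $\hat K(X)$-linear.

## 3. Uniqueness

### Approximate classifying orbifolds

Let $G$ be a compact Lie group. For a finite-dimensional representation $V$, let $V^\circ$ be the open set of vectors with finite stabilizer. Every compact subset of $V^\circ$ lies in a compact invariant codimension zero submanifold $N\subset V^\circ$: take a regular sublevel set of a proper invariant function.

Let $P\to X$ be a principal $G$-bundle over a compact orbifold. A *model* for $P$ is a smooth equivariant map from $P$ to such an $N$. It induces a map $f:X\to Y=[N/G]$ of compact orbifolds, and identifies $P$ with the pull-back of $N\to Y$. Call the model *good* if $f^*:H^1(Y)\to H^1(X)$ is zero. Recall that $H^1$ denotes all odd cohomology. Enlarging $V$ and $N$ preserves goodness.

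**Lemma 1.** Good models exist. Any two models become equivariantly homotopic after enlarging their targets.

*Proof.* Let $x\in X$. The image in $G$ of its isotropy group is finite. By the Mostow–Palais theorem, this image is the stabilizer of a vector in some representation $V_x$. That vector is an isotropy-invariant element of the fibre of $P\times_GV_x$ at $x$, so it extends to a global section. Near $x$ the section takes values in $V_x^\circ$. By compactness, a direct sum of finitely many such sections is a model.

Two models $s,s'$ are joined in $(V\oplus V')^\circ$ by $(\cos t\cdot s,\ \sin t\cdot s')$, $0\le t\le\pi/2$. This proves the second assertion.

Now take a model with target $N\subset V^\circ$, and put $r=\dim N+2$. Let $N^{*r}$ be the $r$-fold join. The formula $\sum t_iv_i\mapsto(t_1v_1,\dots,t_rv_r)$ defines an equivariant map $N^{*r}\to(V^r)^\circ$. Choose a submanifold $N'\subset(V^r)^\circ$ as above containing its image. The inclusion $N\to N'$ in the first coordinate factors through the join.

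We have $L[N/G]=\bigsqcup_{(g)}[N^g/Z_g]$, where $Z_g$ is the centralizer and the union is over the finitely many conjugacy classes with $N^g\ne\emptyset$. The complex cohomology of $[N^g/Z_g]$ is the Borel cohomology $H^*_{Z_g}(N^g)$. In integer degree $j$, restriction from $N'$ factors as
$$H^j_{Z_g}(N'^g)\to H^j_{Z_g}\big((N^g)^{*r}\big)\to H^j_{Z_g}(N^g).$$
The join $(N^g)^{*r}$ is $(r-2)$-connected. For $j\le\dim N$ the middle group is therefore $H^j(BZ_g;\mathbb C)$, which is zero for odd $j$. For $j>\dim N$ the last group is zero. So the model with target $N'$ is good. ∎

For the next two lemmas, $\hat K^0$ is any differential extension of $K^0$. By (1) it takes finite disjoint unions to products, so we may assume that bundles have constant rank. *Natural* means compatible with pull-backs and with isomorphisms of geometric bundles.

**Lemma 2.** A natural class $u(\mathbf E_1,\dots,\mathbf E_s)\in\hat K^0(X)$ with $R(u)=0$ and $I(u)=0$ is zero.

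*Proof.* By (3), $u$ does not depend on the connections. Take a good model $f:X\to Y$ for the fibre product of the unitary frame bundles. Then $u=f^*u_Y$, where $u_Y$ is the class of the associated bundles on $Y$ with any connections. By (1), $u_Y=a(\rho)$, and $\rho$ is closed since $R(u_Y)=0$. As $f^*\rho$ is exact, $u=0$. ∎

**Lemma 3.** There is a unique natural class $[\mathbf E]\in\hat K^0(X)$ with $I[\mathbf E]=[E]$ and $R[\mathbf E]=\mathrm{ch}(\nabla)$. It is additive, and
$$[E,\nabla_1]-[E,\nabla_0]=a(\mathrm{cs}(\nabla_0,\nabla_1)).\tag{6}$$
In a multiplicative extension it respects tensor products and the unit.

*Proof.* Take a model $f:X\to Y$ for the frame bundle, so that $E=f^*E_Y$. Choose a unitary connection $\nabla_Y$ on $E_Y$. By (1), choose $y\in\hat K^0(Y)$ with $I(y)=[E_Y]$ and $R(y)=\mathrm{ch}(\nabla_Y)$. Put
$$c_f=f^*y+a(\mathrm{cs}(f^*\nabla_Y,\nabla)).$$
This class has the required images under $I$ and $R$.

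Suppose that $f$ is good. Two choices of $y$ differ by an element of $a(H^1(Y))$, so $c_f$ does not depend on $y$. A change of $\nabla_Y$ is absorbed by adding a Chern–Simons term to $y$. It follows that $c_f$ depends only on the model and is unchanged when its target is enlarged.

For a homotopy of models, the same formula gives a class on $[0,1]\times X$ with curvature $\mathrm{pr}^*\mathrm{ch}(\nabla)$. By (3), its two ends agree. By Lemma 1, $c_f$ is therefore independent of the good model. Define $[\mathbf E]=c_f$. This is natural because pull-backs of good models are good.

Uniqueness, additivity and multiplicativity follow from Lemma 2. Formula (6) follows from (3). ∎

By uniqueness, in the model of [BS] the class $[\mathbf E]$ is that of the geometric family with zero-dimensional fibres defined by $\mathbf E$.

Lemma 3 and (1) give the following presentation of $\hat K^0(X)$.

**(P)** Every class has the form $[\mathbf E]-[\mathbf F]+a(\rho)$. It is zero if and only if there are a geometric bundle $\mathbf H$ and an isometry $E\oplus H\cong F\oplus H$ such that
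$$\rho+\mathrm{cs}(\nabla^{F\oplus H},\nabla^{E\oplus H})\in\mathrm{ch}\,K^1(X).$$

### Proof of Theorem D

Let $\hat K$ and $\hat K'$ be two extensions.

(1) The presentation (P) does not depend on the extension. It therefore defines a natural isomorphism $\Theta:\hat K^0\to\hat K'^0$. By Lemma 3, any isomorphism of extensions sends $[\mathbf E]$ to $[\mathbf E]'$, so it equals $\Theta$.

(2) Circle integration is onto $\hat K^1(X)$, because it is onto on $K$-theory and on forms. We are thus forced to define
$$\Theta\Big(\int_{S^1}y\Big)=\int'_{S^1}\Theta(y).$$
If $\int_{S^1}y=0$, then $I(y)$ is pulled back from $X$. So $y=\mathrm{pr}^*y_0+a(\rho)$ with $\int_{S^1}\rho\in\mathrm{ch}\,K^0(X)$, and the right side vanishes. Thus $\Theta$ is well defined. It commutes with $R$, $I$ and $a$, and it is an isomorphism by the five lemma.

(3) A multiplicative isomorphism sends $e$ to $e'$, so it preserves (5). It must therefore be the map $\Theta$ of part (2). It remains to show that this map is multiplicative.

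It is multiplicative in degree zero by Lemma 3 and the rule $a(\rho)x=a(\rho\wedge R(x))$. It is $\hat K^0$-linear in degree one because (5) is linear. Also $\Theta(e)=e'$, by the characterization of $e$. Formula (5) now shows that $\Theta$ commutes with the integration of odd classes as well. For odd $x$ and $y$,
$$\Theta(yx)=\Theta\int_{S^1}y\,(x\times e)=\int'_{S^1}\Theta(y)\,\Theta(x\times e)=\Theta(y)\Theta(x).$$

Finally, consider compact $\Gamma$-manifolds with $\Gamma$ finite. Use representations $V$ of $\Gamma\times G$, let $V^\circ$ be the open set of vectors with trivial stabilizer in $G$, and let $Y$ be the $\Gamma$-manifold $N/G$. Since $[Y/\Gamma]=[N/(\Gamma\times G)]$, the proof of Lemma 1 applies with $\Gamma\times G$ in place of $G$. The remaining arguments are unchanged. ∎

From now on $\hat K$ is the theory of [BS].

## 4. The integral

*Proof of Theorem A.* First let $n$ be odd. Define
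$$\int_X\big([\mathbf E]-[\mathbf F]+a(\rho)\big)=\xi(\mathbf E)-\xi(\mathbf F)+\int_{LX}\mathrm{Td}\wedge\rho\pmod{\mathbb Z}.\tag{7}$$
Formula (2) on $[0,1]\times X$ gives
$$\xi(E,\nabla_1)-\xi(E,\nabla_0)\equiv\int_{LX}\mathrm{Td}\wedge\mathrm{cs}(\nabla_0,\nabla_1).\tag{8}$$
Suppose the class in (7) is zero. By (P), (8) and the additivity of $\xi$, the right side of (7) is congruent to $\int_{LX}\mathrm{Td}\wedge\mathrm{ch}(y)$ for some $y\in K^1(X)$. This is an integer, by (2) on the closed orbifold $X\times S^1$. So (7) is well defined.

Property (1) holds by definition. For property (2), write $y=[\mathbf E]-[\mathbf F]+a(\rho)$ with product connections near $\partial Z$. Apply formula (2) to the bundles and Stokes' theorem to $\rho$.

For even $n$, define $\int_Xx=\int_{X\times S^1}x\times e$, using the product geometry and the bounding spin structure on $S^1$. Properties (1) and (2) follow from the odd case, since $a(\rho)\times e=a(\rho\wedge dt)$ and $R(y\times e)=R(y)\wedge dt$.

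For property (3), let $p:[M/\Gamma]\to[*/\Gamma]$ be the projection. The integral of [BS] is $\mathrm{Tr}_\Gamma\circ\hat p_!$, where $\mathrm{Tr}_\Gamma$ averages a class function. It agrees with ours on $a(\rho)$, by the compatibility of $\hat p_!$ with $a$ [BS, §3.2].

Let $n$ be odd. Then $\hat p_![\mathbf E]$ is represented by the twisted Dirac operator on $M$. Tame this operator by the projection onto its kernel. The defining relation of [BS, §2.3] gives $\hat p_![\mathbf E]=a(g\mapsto\epsilon\,\xi_g)$. Here $\xi_g$ is the equivariant reduced eta invariant, and $\epsilon$ is a sign depending only on the conventions in dimension $n$. The average of $\xi_g$ is the reduced eta invariant on invariant sections, which is $\xi(\mathbf E)$. Compatibility with (6) and (8), tested on a torus, forces $\epsilon=1$.

The even case follows from the odd one. Indeed, by functoriality and the projection formula [BS, §§3.3–3.4], the classes $x$ and $x\times e$ have the same push-forward to $[*/\Gamma]$. ∎

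**Orientations and complex coefficients.** Since ch is real, (1) and its complex analogue give
$$\hat K_{\mathbb C}(X)=\hat K(X)\oplus a\big(i\,\Omega(X)/\mathrm{im}\,d\big),\tag{9}$$
with $a$ injective on the second summand. So $\int_X$ extends uniquely to a $\mathbb C/\mathbb Z$-valued map satisfying Theorem A(1).

As in [BS, §3.1], a *differential K-orientation* $o$ is represented by a geometry and an odd orientation-twisted form $\sigma$ on $LX$. Two representatives are equivalent if $\sigma_1-\sigma_0$ is the transgression of Td, modulo exact forms. The orientation is *real* if $\sigma$ is real. Put
$$\int_X^ox=\int_Xx-\int_{LX}\sigma\wedge R(x).$$
By Theorem A(2) on a cylinder, this depends only on $o$. It satisfies $\int_X^oa(\rho)=\int_{LX}(\mathrm{Td}-d\sigma)\wedge\rho$. The correction term is the one in the push-forward of [BS], so Theorem A(3) holds for every $o$.

## 5. Flat classes

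Let $C_m=S^1\cup_mD^2$ be the Moore space, based at $0\in S^1$. For $m\mid m'$, the map $z\mapsto z^{m'/m}$ of the disc defines a map $C_{m'}\to C_m$ that is the identity on $S^1$. Put
$$h^k(X)=\operatorname*{colim}_m K^k(X\times C_m,\ X\times0).$$
This is K-theory with $\mathbb Q/\mathbb Z$ coefficients. It is a cohomology theory on compact $G$-pairs and a module over $K$.

Let $\mathbf L_m$ be the flat line bundle on $C_m$ whose restriction to $S^1$ is $(\mathbb C,\ d-2\pi i\,dt/m)$. Then $\beta_m=[L_m]-1$ generates $\tilde K^0(C_m)=\mathbb Z/m$, and it pulls back to $(m'/m)\beta_{m'}$. The cofibrations $S^1\to C_m\to S^2$ give the Bockstein sequence
$$0\to K^{k-1}(X)\otimes\mathbb Q/\mathbb Z\to h^{k-1}(X)\xrightarrow{\partial}\mathrm{Tors}\,K^k(X)\to0.\tag{10}$$
The first map sends $y\otimes\frac1m$ to $y\times\beta_m$. The second is $\partial z=\int_{S^1}z|_{X\times S^1}$.

**Lemma 4.** There is a natural $K(X)$-linear isomorphism $j:h^{k-1}(X)\to\mathrm{Tors}\,U^k(X)$ such that
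$$I\circ j=\partial,\qquad j(y\otimes q)=(-1)^{|y|}a(q\,\mathrm{ch}\,y).$$

*Proof.* Since $U$ is homotopy invariant, we can evaluate it on $X\times C_m$ by replacing $C_m$ with a homotopy equivalent compact manifold with boundary.

The sequence (4) for $X$ is a retract of that for $X\times C_m$. The complementary K-groups $K^*(X\times C_m,X\times0)$ are finite, so their tensor products with $\mathbb T$ vanish. Hence each $z\in K^{k-1}(X\times C_m,X\times0)$ has a unique flat lift $\hat z$ that vanishes on $X\times0$. Define
$$j(z)=\int_{S^1}\hat z|_{X\times S^1}.$$
Uniqueness of the lift shows that $j$ is natural, $K(X)$-linear and compatible with the colimit. Clearly $Ij=\partial$.

The lift of $\beta_m$ is $[\mathbf L_m]-1$. By (6) it restricts to $a(dt/m)$ on $S^1$, so $j(\beta_m)=a(1/m)$. Linearity gives the second formula.

The first group in (4) is divisible, so (4) stays exact on passing to torsion subgroups. Comparing this sequence with (10), the five lemma shows that $j$ is an isomorphism. ∎

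*Proof of Theorem C.* By (4), (10) and Lemma 4, the group $U^k(X)$ is naturally the pushout of
$$K^{k-1}(X)\otimes\mathbb T\ \leftarrow\ K^{k-1}(X)\otimes\mathbb Q/\mathbb Z\ \to\ h^{k-1}(X).$$
Comparing the Bockstein sequences for $\mathbb Q/\mathbb Z\subset\mathbb T$ shows that $K^{k-1}(X;\mathbb T)$ is the same pushout. ∎

## 6. Duality for closed orbifolds

Let $X$ be a closed spin$^c$ orbifold of dimension $n$. A *trace* is a homomorphism $\tau:\hat K^{n+1}(X)\to\mathbb T$ such that
$$\tau(a(\rho))=\int_{LX}T\wedge\rho$$
for some real form $T$ cohomologous to Td. The form $T$ has the same degree zero part as Td, so it is invertible. The integrals $\int_X^o$ with $o$ real are traces. We prove duality for an arbitrary trace $\tau$.

### A local statement

Put $t=\tau\circ j:h^n(X)\to\mathbb Q/\mathbb Z$. Fix a presentation $X=[M/G]$, and identify subsets of $X$ with invariant subsets of $M$. For open $O\subset X$ define
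$$h_c^p(O)=\operatorname*{colim}_A h^p(A,\partial A),\qquad \mathcal D^p(O)=\operatorname*{colim}_A\mathrm{Hom}\big(K^{n-p}(A),\mathbb Q/\mathbb Z\big).$$
Here $A$ runs over the compact subsets of $O$, and $\partial A$ is the frontier of $A$ in $X$. The pairings
$$K^{n-p}(A)\otimes h^p(A,\partial A)\to h^n(A,\partial A)\to h^n(X)\xrightarrow{t}\mathbb Q/\mathbb Z\tag{11}$$
define maps $\Psi_O:h_c^p(O)\to\mathcal D^p(O)$, natural for inclusions of open sets.

**Proposition 5.** $\Psi_O$ is an isomorphism for every open $O\subset X$.

*Proof.* Call $O$ *admissible* if $\Psi_O$ is an isomorphism in both degrees.

*Step 1: gluing.* Both functors commute with increasing unions and finite disjoint unions. Both have Mayer–Vietoris sequences for $O_1\cup O_2$. For $h_c$ this is the usual sequence with compact supports. For $\mathcal D$, dualize the sequences for $A_1\cup A_2$, with $A_i\subset O_i$ compact, and take the colimit. This works because the sets $A_1\cup A_2$ are cofinal in $O_1\cup O_2$, and the sets $A_1\cap A_2$ are cofinal in $O_1\cap O_2$.

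To see that $\Psi$ respects the connecting maps, we lift it to spectra. Let $\mathbf K$ and $\mathbf h$ be the function spectra whose homotopy groups are $K$ and $h$. The first two arrows of (11) are induced by the collapse-diagonal map $M_+\to A_+\wedge(A/\partial A)$. These maps are strictly compatible with inclusions of the sets $A$. They give compatible pairings
$$\mathbf K(A)\wedge\mathbf h(A,\partial A)\to\mathbf h(X).$$

Let $\mathbb I$ be the Brown–Comenetz spectrum, characterized by $[\mathbf S,\mathbb I]=\mathrm{Hom}(\pi_0\mathbf S,\mathbb Q/\mathbb Z)$ for all spectra $\mathbf S$ [BC]. Represent $t$ by a map $\mathbf h(X)\to\Sigma^{-n}\mathbb I$. Then $\Psi_O$ is induced by a map of spectra, natural in $O$,
$$\operatorname*{hocolim}_A\mathbf h(A,\partial A)\to\operatorname*{hocolim}_A F(\mathbf K(A),\Sigma^{-n}\mathbb I).$$
The Mayer–Vietoris sequences are the long exact sequences of homotopy pushout squares of these spectra. So $\Psi$ maps one sequence to the other.

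By the five lemma, if $O_1$, $O_2$ and $O_1\cap O_2$ are admissible, then so is $O_1\cup O_2$.

*Step 2: convex charts.* Let $O=[C/\Gamma]$, where $C\subset\mathbb R^n$ is nonempty, bounded, open, convex and invariant under an orthogonal action of a finite group $\Gamma$. By averaging, $C$ contains a fixed point. Let $B$ be a small ball about it.

Since $C\setminus B\cong S^{n-1}\times[0,1)$ equivariantly, the inclusion of $B$ induces an isomorphism on $K_c$. By (F4),
$$h_c^n(O)=\mathrm{Rep}(\Gamma)\,\theta\otimes\mathbb Q/\mathbb Z,\qquad h_c^{n+1}(O)=0.$$
Compact convex invariant subsets are cofinal in $C$. Hence
$$\mathcal D^n(O)=\mathrm{Hom}(\mathrm{Rep}(\Gamma),\mathbb Q/\mathbb Z),\qquad\mathcal D^{n+1}(O)=0.$$
For representations $v,w$ with characters $\chi_v,\chi_w$, Lemma 4 and (F4) give
$$\Psi_O(v\theta\otimes q)(w)=(-1)^n\frac q{|\Gamma|}\sum_{g\in\Gamma}\chi_v(g)\chi_w(g)=(-1)^nq\dim(v\otimes w)^\Gamma.$$
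In the basis of irreducible representations, $\dim(v\otimes w)^\Gamma$ is a permutation matrix. So $O$ is admissible. This calculation does not require $\Gamma$ to act effectively.

*Step 3: all open sets.* In a linear chart, call an invariant open set *simple* if it has finitely many components, each bounded and convex. Simple sets are admissible, by Step 2 applied to the stabilizers of their components.

An intersection of two simple sets is simple. By Step 1 and induction on their number, finite unions of simple sets are admissible. Every invariant open subset of the chart is a countable union of simple sets, namely orbits of small balls. So every open subset of a chart is admissible.

The class of open sets contained in some linear chart is closed under intersection. Since $X$ is compact, every open subset of $X$ is a finite union of such sets. The same induction finishes the proof. ∎

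### The flat pairing

**Proposition 6.** For $k+l=n+1$, the map
$$\Phi:U^k(X)\to\mathrm{Hom}(K^l(X),\mathbb T),\qquad\Phi(u)(y)=\tau(yu),$$
is an isomorphism.

*Proof.* Both groups are compact abelian Lie groups. The map is continuous, because on the identity component it is given by
$$\Phi(a(\omega))(y)=\pm\int_{LX}T\wedge\mathrm{ch}(y)\wedge\omega.\tag{12}$$
Since $j$ is $K(X)$-linear, $\Phi\circ j=\Psi_X$. By Lemma 4 and Proposition 5, $\Phi$ is bijective on torsion subgroups.

Its kernel is thus a torsion-free compact abelian Lie group, so it is trivial. Its image is closed and contains the dense torsion subgroup, so $\Phi$ is onto. ∎

### Proof of Theorem B(1) and B(2)

We use the identity
$$\tau(a(\rho)x)=\int_{LX}T\wedge\rho\wedge R(x).\tag{13}$$
It shows that $y\mapsto\tau(yx)$ is a smooth character.

*Injectivity.* Suppose this character is zero. Then the integral in (13) is an integer for every $\rho$. Scaling $\rho$ shows that it is zero. Since $T$ is invertible, $R(x)=0$. Proposition 6 now gives $x=0$.

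*Surjectivity.* Let $\chi$ be a smooth character of $\hat K^l(X)$. Since $T$ is invertible, there is $\omega\in\Omega^k(X)$ with
$$\chi(a(\rho))=\int_{LX}T\wedge\rho\wedge\omega.$$
The map $a$ kills exact forms. Scaling and Stokes' theorem therefore give $d\omega=0$, so $a(\omega)\in U^{k+1}(X)$.

For $y\in K^{l-1}(X)$, equations (12) and (1) give
$$\Phi(a(\omega))(y)=\pm\chi(a(\mathrm{ch}\,y))=0.$$
Proposition 6, in the other parity, yields $a(\omega)=0$. Thus $[\omega]\in\mathrm{ch}\,K^k(X)$, and so $\omega=R(x)$ for some $x\in\hat K^k(X)$.

By (13), the character $y\mapsto\chi(y)-\tau(yx)$ kills the image of $a$. It therefore factors through $K^l(X)$, and equals $\Phi(u)$ for a flat class $u$. Then $x+u$ represents $\chi$. This proves B(1).

*Complex coefficients.* Suppose $x\in\hat K_{\mathbb C}(X)$ pairs trivially with every class under $\int_X^o$. Formula (13), with $T=\mathrm{Td}-d\sigma$, gives $R(x)=0$. By (9), $x=u+a(i\omega)$ with $u\in U(X)$ and $\omega$ real and closed. For real $y$,
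$$\int_X^oyx=\int_Xyu\ \pm\ i\int_{LX}\mathrm{Td}\wedge R(y)\wedge\omega\quad\text{in }\ \mathbb C/\mathbb Z=\mathbb T\oplus i\mathbb R.$$
Both terms vanish for all $y$. Then $u=0$ by Proposition 6. Also $[\omega]=0$, by (F1) and de Rham Poincaré duality on $LX$. Hence $x=0$, which proves B(2). ∎

## 7. Orbifolds with boundary

Let $W$ be a compact spin$^c$ orbifold of dimension $n$ with smooth boundary and a geometry. Fix a collar and form the double $X=W\cup W'$. It is spin$^c$, being the boundary of $W\times[0,1]$. Extend the geometry to $X$ and put $\tau=\int_X$. Define
$$\hat K(W,\partial W)=J=\ker\big(\hat K(X)\to\hat K(W')\big),\qquad J'=\ker\big(\hat K(X)\to\hat K(W)\big).$$

Let $\Omega(W,\partial W)$ be the forms on $LX$ that vanish on $LW'$. Equivalently, these are the forms on $LW$ that vanish to infinite order at the boundary.

Smooth characters are defined by the same formula as before, integrating over $LW$. For a character of $\hat K(W,\partial W)$, we require $\mu$ to be smooth up to the boundary. For a character of $\hat K(W)$, we require $\mu$ to vanish to infinite order there.

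**Lemma 7.** Restriction from $X$ to either half is onto on $\hat K$ and on $U$. The sequence (1) is exact for the pair $(W,\partial W)$.

*Proof.* The fold map is a continuous retraction onto $W'$. It splits
$$K(X)=K(W,\partial W)\oplus K(W')$$
and splits $H(X)$ compatibly with ch. Surjectivity on $U$ follows from (4).

Let $\Omega_K$ denote the closed forms whose class lies in the image of ch. Then (1) reads
$$0\to\Omega/\Omega_K\to\hat K\to K\to0.$$
Restriction to $W'$ is onto on $K$ and on $\Omega$, hence also on $\Omega_K$. By the splitting, its kernel on $\Omega_K$ consists of the closed relative forms whose relative class lies in $\mathrm{ch}\,K(W,\partial W)$. The snake lemma gives the remaining assertions. The roles of the two halves are symmetric. ∎

**Lemma 8.** $J\cdot J'=0$.

*Proof.* Let $x\in J$ and $y\in J'$. We may assume that both are even. Otherwise, multiply each odd class by $e$ on a new circle factor, and recover $xy$ up to sign by (5).

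If $\rho$ vanishes on $LW'$, then $a(\rho)y=a(\rho\wedge R(y))=0$. The same holds with the halves exchanged. By Lemma 7 we may therefore assume
$$x=[\mathbf E^+]-[\mathbf E^-],\qquad y=[\mathbf F^+]-[\mathbf F^-],$$
with $\mathbf E^+\cong\mathbf E^-$ near $W'$ and $\mathbf F^+\cong\mathbf F^-$ near $W$.

These isomorphisms induce odd, parallel, self-adjoint involutions $\alpha$ and $\beta$ of the graded tensor product $E\hat\otimes F$. They are defined near $W'$ and near $W$ respectively, and they anticommute on the overlap.

Choose $s:X\to[0,\pi/2]$ that passes from $0$ on the $W'$ side to $\pi/2$ on the $W$ side within this overlap. Then $\gamma=\cos s\cdot\alpha+\sin s\cdot\beta$ is a global odd self-adjoint involution. It identifies $(E\hat\otimes F)^+$ with $(E\hat\otimes F)^-$.

Under this identification the two connections differ by $\gamma\nabla\gamma=\alpha\beta\,ds$. All connections on the segment between them have the same curvature $\nabla^2$. Their Chern–Simons form is thus a constant multiple of
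$$ds\wedge\mathrm{tr}_{(E\hat\otimes F)^+}\big(g\,\alpha\beta\,e^{-\nabla^2/2\pi i}\big).$$
This trace is zero, since $\alpha\beta$ exchanges $E^+\otimes F^+$ with $E^-\otimes F^-$, while $g$ and $\nabla^2$ preserve both summands. By Lemma 3, $xy=0$. ∎

For $x\in\hat K(W,\partial W)$ and $y\in\hat K(W)$, choose an extension $\tilde y$ of $y$ to $X$ and set
$$\langle y,x\rangle=\tau(\tilde yx).$$
This is well defined by Lemmas 7 and 8. It does not depend on how the geometry is extended to $W'$, by Theorem A(2) on a cylinder, since $R(x)$ vanishes on $LW'$.

*Proof of Theorem B(3).* Put $U(W,\partial W)=U(X)\cap J$, and write $A^\vee=\mathrm{Hom}(A,\mathbb T)$. Lemmas 7 and 8 give a commutative diagram with exact rows, in which the vertical maps are the flat pairings:
$$\begin{array}{ccccccccc}
0&\to&U^k(W,\partial W)&\to&U^k(X)&\to&U^k(W')&\to&0\\
&&\downarrow&&\downarrow{\scriptstyle\Phi}&&\downarrow\\
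0&\to&K^l(W)^\vee&\to&K^l(X)^\vee&\to&K^l(W',\partial W')^\vee&\to&0.
\end{array}$$
The middle map is an isomorphism by Proposition 6. So the left map is injective. Its image is closed because its source is compact.

Apply Proposition 5 to the interior $O$ of $W$. Here $\mathcal D^{k-1}(O)=\mathrm{Hom}(K^l(W),\mathbb Q/\mathbb Z)$. Thus every torsion element of $K^l(W)^\vee$ equals $\Phi(jz)$ for some $z\in h^{k-1}(X)$ coming from $h_c^{k-1}(O)$. Such a $z$ vanishes on $W'$, so $jz\in U^k(W,\partial W)$ by naturality of $j$.

The left map therefore has dense image, and so it is an isomorphism. Then the right map is an isomorphism too. Exchanging the halves, we obtain in both parities
$$U^k(W,\partial W)\cong K^l(W)^\vee,\qquad U^k(W)\cong K^l(W,\partial W)^\vee.$$

The proof of B(1) now applies in each direction. These isomorphisms replace Proposition 6, and Lemma 7 supplies the exact sequence. Stokes' theorem produces no boundary term, because one of the two forms always vanishes at the boundary. ∎

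## 8. Non-representable push-forward

**Corollary 9.** Let $f:X\to Y$ be any submersion of closed spin$^c$ orbifolds, of relative dimension $d$. Let $\tau_X,\tau_Y$ be traces, for example $\int_X$ and $\int_Y$, with forms $T_X,T_Y$. There is a unique homomorphism $f_!:\hat K^k(X)\to\hat K^{k-d}(Y)$ such that
$$\tau_Y(y\cdot f_!x)=\tau_X(f^*y\cdot x)\quad\text{for all }y.\tag{14}$$
It is functorial and satisfies $f_!(f^*y\cdot x)=y\cdot f_!x$. Moreover,
$$Rf_!=f_*R,\qquad f_!a=af_*,\qquad\text{where }\ f_*\omega=T_Y^{-1}\wedge\int_{LX/LY}T_X\wedge\omega.$$

*Proof.* In charts, $f$ is a submersion $V\to V'$ that is equivariant for a homomorphism $\phi:\Gamma\to\Gamma'$. The homomorphism need not be injective. Averaging over the cyclic group generated by $g$ shows that $V^g\to V'^{\phi(g)}$ is a submersion.

Thus $\int_{LX/LY}$, defined as the transpose of pull-back, preserves smooth forms. By (13), the right side of (14) is a smooth character of $y$. The duality of §6 gives existence and uniqueness of $f_!x$.

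Functoriality and the projection formula follow from uniqueness. Substituting $y=a(\rho)$ in (14) gives the formula for $R$, and substituting $x=a(\rho)$ gives the formula for $a$. ∎

Suppose $f$ is representable with a real differential K-orientation, and give $X$ the composite spin$^c$ structure. Let $\hat f_!$ be the push-forward of [BS]. Then $\tau_X=\tau_Y\circ\hat f_!$ is a trace, and for this choice the projection formula of [BS] shows that $f_!=\hat f_!$.

We do not prove that $\int_Y\circ\hat f_!$ equals the eta-invariant integral for the composite orientation. We also do not compare our integral with the topological push-forward of Ortiz. Neither statement is used above.
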